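# Leznov's Toda solutions from one vanishing determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorems of Z. Nie's paper [N1], which solve the Toda field theories of types $A_n$, $B_n$, $C_n$ by determinants and iterated integrals. The key identity in types $B$ and $C$ is the statement that $N+1$ vectors in $\mathbb C^N$ are linearly dependent. We also prove the assertion, not proved in [N1], that the iterated integrals give the most general admissible data. The same determinant yields the two equations of type $D_n$ left unproved there.

## 1. The theorem

Functions of one variable are complex-valued and smooth on an interval around $0$, or holomorphic on a disc around $0$. Vectors are rows, matrix indices start at $0$, and $X\cdot Y=XY^T$. For vector functions $F(x)$, $G(y)$ with $N$ components, let $W_F$ be the matrix with rows $F,F',\dots,F^{(N-1)}$, and put
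$$T_k=\big(F^{(i)}\cdot G^{(j)}\big)_{0\le i,j<k},\qquad \tau_k=\det T_k,\qquad \tau_0=1 .$$

The Toda system is
$$u_{i,xy}=-\exp\Big(\sum_{j=1}^n a_{ij}u_j\Big),\qquad 1\le i\le n. \tag{1}$$
In type $A_n$, $a_{ii}=2$, $a_{i,i\pm1}=-1$, and the other entries are $0$. Type $C_n$ differs by $a_{n,n-1}=-2$, and type $B_n$ by $a_{n-1,n}=-2$.

In types $B$ and $C$, let $J$ be the antidiagonal $N\times N$ matrix with $J_{i,N-1-i}=(-1)^{n-i}$, and let $\langle X,Y\rangle=XJY^T$. Note that $J^TJ=I$ and $J^T=(-1)^{N-1}J$. Call $F$ *admissible* if it satisfies the conditions for its type:

| Type | $N$ | Conditions |
|---|---|---|
| $A_n$ | $n+1$ | $\det W_F=1$ |
| $C_n$ | $2n$ | $\langle F^{(i)},F^{(i+1)}\rangle=0$ for $0\le i\le n-2$, and $\langle F^{(n-1)},F^{(n)}\rangle=-1$ |
| $B_n$ | $2n+1$ | $\langle F^{(i)},F^{(i)}\rangle=0$ for $0\le i\le n-1$, and $\langle F^{(n)},F^{(n)}\rangle=1$ |

Let $\mathcal G=SL_N(\mathbb C)$ in type $A$, and $\mathcal G=\{g: gJg^T=J\}$ otherwise. Admissibility is preserved by $F\mapsto Fg$ for constant $g\in\mathcal G$.

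Let $\phi_1,\dots,\phi_n$ be nowhere vanishing functions. In types $B$ and $C$, extend the list by $\phi_{N-i}=\phi_i$. Define iterated integrals by $\mathcal I(\varnothing)=1$ and $\mathcal I(i_1,\dots,i_k)=\int_0^x\phi_{i_1}\,\mathcal I(i_2,\dots,i_k)$. *Leznov's vector* is
$$F_\phi=p\,\big(1,\ \mathcal I(1),\ \mathcal I(1,2),\ \dots,\ \mathcal I(1,\dots,N-1)\big),$$
where
$$p^{-1}=\prod_{i=1}^n\phi_i^{(N-i)/N}\ \ (A_n),\qquad p^{-1}=\phi_1\cdots\phi_{n-1}\sqrt{\phi_n}\ \ (C_n),\qquad p^{-1}=\phi_1\cdots\phi_n\ \ (B_n).$$

**Theorem 1.**

1. *Let $F$ and $G$ be admissible. Put $u_i=-\log\tau_i$, except that $u_n=-\frac12\log\tau_n$ in type $B_n$. On any domain where these logarithms are defined, $u_1,\dots,u_n$ solve (1). In type $B_n$, the right side of the last equation is to be multiplied by $\varepsilon/2$, where $\varepsilon=\pm1$ is constant.*
2. *Every $F_\phi$ is admissible. It is the most general admissible vector: every admissible $F$ equals $F_\phi\,g$ near $0$, for some $\phi$ and some constant $g\in\mathcal G$.*

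These are the three main theorems of [N1], each with both its parts. In types $B$ and $C$ we have only reordered the coordinates and changed some signs. Our vector $(e_i)$ corresponds to the vector $(f_i)$ of [N1] by
$$f_i=(-1)^{n-i}e_i\quad(0\le i<n),\qquad f_{n+i}=e_{N-1-i}\quad(0\le i<N-n).$$
This substitution preserves dot products. It turns the forms and explicit vectors of [N1] into $\langle\,,\rangle$ and $F_\phi$.

The phrase "most general" is not made precise in [N1]. Both qualifications in part 2 are necessary already for $A_1$. The vector $(x,-1)$ needs a factor $g$, and $(\cos x,\sin x)$ is not of the form $F_\phi g$ on all of $\mathbb R$. Any other point can of course replace the base point $0$.

## 2. Earlier proofs, and what is new

The formulas are due to Leznov [L], and the type $A$ case is also derived in [BFOFW]. The recursion for the $\tau_k$ goes back to Darboux [Da]. Given that recursion, part 1 comes down to the boundary identities
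$$\tau_{n+1}=1\ \ (A_n),\qquad \tau_{n+1}=\tau_{n-1}\ \ (C_n),\qquad \tau_{n+1}=\varepsilon\tau_n\ \ (B_n). \tag{2}$$
The first is immediate. The approaches I know to types $B$ and $C$ are as follows.

* Nie [N1] completes the derivatives of $F$ and $G$ to symplectic or orthogonal matrices by Gram–Schmidt. He then proves and applies an identity for complementary minors of such matrices, refined in [N2]. He remarks that a direct proof from the classical relations between determinants and pairings exists, but omits it as long. For part 2 he uses column operations in type $A$, and a chain of shuffle identities in types $B$ and $C$.
* The Leznov–Saveliev method [LS] (see also [GS, N3]) covers all simple Lie algebras. It uses the Gauss decomposition and the fundamental representations.
* Etingof, Gelfand and Retakh [EGR] solve the characteristic initial value problem in formal power series by factoring differential operators. They obtain types $B$ and $C$ from symmetric initial data. Applying this to a given admissible pair still requires proving the symmetry on the initial lines.
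* For $B_n$ and conjugate data, one can use the unitary Frenet frame of an isotropic curve; see Doliwa [Do]. The starred vectors below play the role of the conjugate vectors in that frame.

**What is new.** The main point is Lemma 3. It proves the $B$ and $C$ cases of (2) together, by expanding one singular matrix whose determinant has just two terms. It needs no frame, no group element, no theorem on complementary minors and no representation theory. I know of no earlier occurrence of this argument.

For part 2 we replace the shuffle identities by one linear differential equation. That equation is the standard device of [LS], and I claim no novelty for it. The converse in part 2 (Section 4.2) and the $D_n$ equations (Section 5) are stated in [N1] without complete proofs. Sections 3 and 4.1 alone replace the proof given there.

Only elementary linear algebra, and existence and uniqueness for linear ODEs, are assumed.

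## 3. Proof of part 1

The first two lemmas are standard. We prove them for completeness. For a function $v(x,y)$, write
$$[v]=\begin{pmatrix}v&v_y\\ v_x&v_{xy}\end{pmatrix},\qquad \Delta(v)=\det[v].$$
Where $v\ne0$, we have $\Delta(v)=v^2(\log v)_{xy}$.

**Lemma 1** (Darboux). *Where $\tau_{k-1}\ne0$, the Schur complement of $T_{k-1}$ in $T_{k+1}$ is $[\tau_k]/\tau_{k-1}$. Hence $\Delta(\tau_k)=\tau_{k-1}\tau_{k+1}$.*

*Proof.* The derivative $\partial_x$ turns each row into the next, and $\partial_y$ does the same to columns. So only the last row or column contributes when the determinant is differentiated. Thus for $a,b\in\{0,1\}$, $\partial_x^a\partial_y^b\tau_k$ is the determinant of $T_{k-1}$ bordered by row $k-1+a$ and column $k-1+b$ of $T_{k+1}$. This is $\tau_{k-1}$ times the $(a,b)$ entry of the Schur complement. Finally, the Schur complement has determinant $\tau_{k+1}/\tau_{k-1}$. ∎

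**Lemma 2.** *In types $B$ and $C$, $F$ is admissible if and only if $\langle F^{(i)},F^{(j)}\rangle=J_{ij}$ whenever $i+j\le N-1$.*

*Proof.* The admissibility conditions are among these equations. For the converse, put $\gamma_{ij}=\langle F^{(i)},F^{(j)}\rangle$ and use induction on the level $l=i+j\le N-1$. All lower levels vanish, and $\gamma_{ij}'=\gamma_{i+1,j}+\gamma_{i,j+1}$. Hence $\gamma_{i,l-i}=(-1)^i\gamma_{0l}$.

Also $\gamma_{l0}=(-1)^{N-1}\gamma_{0l}$, so level $l$ vanishes if $N-1-l$ is odd. Otherwise admissibility says that $\gamma_{\lfloor l/2\rfloor,\lceil l/2\rceil}$ equals the corresponding entry of $J$. By alternation, the whole level agrees with $J$. ∎

**Lemma 3.** *In types $B$ and $C$, let $F,G$ be admissible and $m=N-n$. Then*
$$\tau_{n+1}\tau_m=\tau_n\tau_{m-1}.$$

*Proof.* Put $X^*=XJ^T$, so that $X\cdot Y^*=\langle X,Y\rangle$ and $X^*\cdot Y^*=X\cdot Y$. Form the matrix of dot products between the two lists
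$$F,\dots,F^{(n)},\ G^*,\dots,G^{(m-1)*}\qquad\text{and}\qquad G,\dots,G^{(n)},\ F^*,\dots,F^{(m-1)*}.$$
Each list has $N+1$ vectors in $\mathbb C^N$, so the matrix is singular. By Lemma 2 this says
$$\det\begin{pmatrix}T_{n+1}&E\\ E^T&T_m^T\end{pmatrix}=0,\qquad E=(J_{ij})_{0\le i\le n,\ 0\le j<m}. \tag{3}$$
The only nonzero entry of $E$ is the corner $J_{n,m-1}=1$.

A nonzero term of the determinant therefore uses either neither of the two corner entries or both. The terms using neither sum to $\tau_{n+1}\tau_m$. The terms using both transpose the last indices of the two blocks, and sum to $-\tau_n\tau_{m-1}$. ∎

*Proof of part 1.* On our domain $\tau_0,\dots,\tau_n$ do not vanish. By Lemma 1,
$$(-\log\tau_k)_{xy}=-\tau_{k-1}\tau_{k+1}/\tau_k^2,\qquad 1\le k\le n.$$
For $k<n$ this is the $k$th equation of (1). For $k=n$ it is the stated last equation, provided (2) holds.

* In type $A_n$, $\tau_{n+1}=\det(W_FW_G^T)=1$.
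* In type $C_n$, $m=n$, so Lemma 3 gives $\tau_{n+1}=\tau_{n-1}$.
* In type $B_n$, $m=n+1$, so Lemma 3 gives $\tau_{n+1}^2=\tau_n^2$. Thus $\varepsilon=\tau_{n+1}/\tau_n=\pm1$, and $\varepsilon$ is constant by continuity. ∎

**Remark (the sign).** The sign is the same on all domains: $\varepsilon=\det W_F\det W_G$. To see this, note first that $\det W_F$ and $\det W_G$ are constants $\pm1$, since Lemma 2 gives $\det(W_FJW_F^T)=\det J$.

Let $X$ have rows $F,\dots,F^{(n)},G^*,\dots,G^{(n-1)*}$. By Lemma 2,
$$XW_G^T=\begin{pmatrix}T_{n+1}&*\\0&S_1\end{pmatrix},\qquad XJW_F^T=\begin{pmatrix}0&S_2\\T_n^T&*\end{pmatrix},$$
where $S_1,S_2$ are antitriangular with fixed entries $\pm1$ on the antidiagonal. Taking determinants gives $\tau_{n+1}=c\,\det W_F\det W_G\,\tau_n$, with $c$ depending only on $n$. The admissible pair $F=(x^k/k!)_k$, $G=(y^k/k!)_k$, evaluated at the origin, gives $c=1$.

## 4. Proof of part 2

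### 4.1 Leznov's vector is admissible

For now let $p,\phi_1,\dots,\phi_{N-1}$ be arbitrary. Let $U$ be the upper unitriangular matrix with $U_{ij}=\mathcal I(i+1,\dots,j)$ for $i<j$, and let $U_0,\dots,U_{N-1}$ be its rows. Then $U_{k-1}'=\phi_kU_k$. So $U$ is the unique solution of
$$U'=\Lambda U,\qquad U(0)=I, \tag{4}$$
where $\Lambda_{k-1,k}=\phi_k$ and the other entries of $\Lambda$ are zero. Differentiating $F=pU_0$ repeatedly gives
$$W_F=LU,\qquad L\text{ lower triangular with diagonal entries } d_k=p\,\phi_1\cdots\phi_k. \tag{5}$$
In type $A$ it follows that $\det W_F=p^N\prod_i\phi_i^{N-i}$, which is $1$ for Leznov's $p$.

In types $B$ and $C$, the entries of $\Lambda J+J\Lambda^T$ are $\pm(\phi_k-\phi_{N-k})$ in the positions $(k-1,N-1-k)$, and zero elsewhere. The matrix $H=UJU^T$ is the unique solution of $H'=\Lambda H+H\Lambda^T$ with $H(0)=J$. Therefore
$$UJU^T=J\iff \phi_k=\phi_{N-k}\ \text{ for all }k. \tag{6}$$
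When (6) holds, $W_FJW_F^T=LJL^T$. For $i+j\le N-1$ this gives
$$\langle F^{(i)},F^{(j)}\rangle=d_id_jJ_{ij}=p^2\phi_1\cdots\phi_{N-1}\,J_{ij}. \tag{7}$$
For Leznov's $p$ we have $p^2\phi_1\cdots\phi_{N-1}=1$, so $F_\phi$ is admissible. ∎

### 4.2 It is the most general admissible vector

Let $F$ be admissible. We first write $W_F(0)=Rg$, with $R$ lower unitriangular and $g\in\mathcal G$. In type $A$, take $R=I$.

In types $B$ and $C$ we imitate the polar decomposition. Define $M$ by $W_F(0)JW_F(0)^T=MJ$. By Lemma 2, $M$ is lower unitriangular, and transposing gives $MJ=JM^T$. Put
$$R=\sum_{k=0}^{N-1}\binom{1/2}{k}(M-I)^k.$$
Then $R$ is lower unitriangular, $R^2=M$ and $RJ=JR^T$. Hence $RJR^T=MJ$, so $g=R^{-1}W_F(0)$ lies in $\mathcal G$.

Replace $F$ by $Fg^{-1}$, so that $W_F(0)=R$. Near $0$, Gaussian elimination gives a smooth factorization $W_F=LU$. Here $L$ is invertible and lower triangular, $U$ is upper unitriangular, $L(0)=R$ and $U(0)=I$.

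The rows $U_0,\dots,U_k$ span the same space as $F,\dots,F^{(k)}$, so $U_{k-1}'$ lies in that span. Its first $k$ entries vanish, because those of $U_{k-1}$ are constant. Hence $U_{k-1}'=\phi_kU_k$ for some function $\phi_k$. Thus $U$ solves (4), and $F=pU_0$ with $p=L_{00}$. By (5) and $L(0)=R$, we have $p(0)=\phi_k(0)=1$.

In type $A$, (5) gives $p^N\prod_i\phi_i^{N-i}=1$.

In types $B$ and $C$, consider $UJU^T=L^{-1}(W_FJW_F^T)(L^{-1})^T$. By Lemma 2 it vanishes for $i+j<N-1$. It agrees with $J$ for $i+j\ge N-1$, because $U$ is upper unitriangular. So it equals $J$, and (6) gives $\phi_k=\phi_{N-k}$. Then (7) gives $p^2\phi_1\cdots\phi_{N-1}=1$.

In every type, $p$ is therefore Leznov's factor, with the roots chosen to equal $1$ at $x=0$. So $F=F_\phi$ near $0$. This completes the proof of Theorem 1. ∎

## 5. The same determinant in type $D_n$

Nie [N1, §6] also records Leznov's $D_n$ solution, and notes that the proofs of its last two equations are not clear. We prove them here without spin representations. This section is not needed for Theorem 1.

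Let $n\ge3$ and $N=2n$. Now let $J$ be the symmetric antidiagonal matrix with $J_{i,N-1-i}=(-1)^{n-1-i}$ for $i<n$. Call $F$ *admissible* if
$$\langle F^{(i)},F^{(i)}\rangle=0\quad(0\le i\le n-2),\qquad \langle F^{(n-1)},F^{(n-1)}\rangle=2.$$
Let $U$ solve (4), where the nonzero entries of $\Lambda$ are now
$$\Lambda_{i-1,i}=\Lambda_{N-1-i,N-i}=\phi_i\quad(1\le i<n),\qquad \Lambda_{n-2,n}=\Lambda_{n-1,n+1}=\phi_n.$$
Regard an entry $\Lambda_{rs}=\phi_i$ as an edge $r\to s$ with label $i$. Then $U_{0j}$ is the sum of $\mathcal I(i_1,\dots,i_k)$ over the label sequences of all paths from $0$ to $j$. So Leznov's $D_n$ vector, as given in [N1], is
$$F_\phi=pU_0,\qquad p^{-1}=\phi_1\cdots\phi_{n-2}\sqrt{\phi_{n-1}}\sqrt{\phi_n}.$$

**Theorem 2.** *The vector $F_\phi$ is admissible. Let $F,G$ be any admissible vectors. Put $\sigma_i=\tau_i$ for $0\le i\le n-2$, and let $\sigma_{n-1},\sigma_n$ be smooth functions with*
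$$(\sigma_{n-1}\pm\sigma_n)^2=\tau_n\pm2\tau_{n-1}.$$
*Where no $\sigma_i$ vanishes, the functions $u_i=-\log\sigma_i$ solve the $D_n$ Toda system. That is,*
$$\Delta(\sigma_i)=\sigma_{i-1}\sigma_{i+1}\ \ (1\le i\le n-3),\qquad \Delta(\sigma_{n-2})=\sigma_{n-3}\sigma_{n-1}\sigma_n,$$
$$\Delta(\sigma_{n-1})=\Delta(\sigma_n)=\sigma_{n-2}.$$

*Proof.* **Admissibility.** Write $\bar r=N-1-r$. For each edge $r\to s$ there is an edge $\bar s\to\bar r$ with the same label, and $J_{r\bar r}=-J_{s\bar s}$. Hence $\Lambda J+J\Lambda^T=0$, and $UJU^T=J$ as before.

For $k\le n-2$, the vector $F_\phi^{(k)}$ lies in the isotropic span of $U_0,\dots,U_{n-2}$. This span is orthogonal to $U_{n-1}$ and $U_n$, and modulo it
$$F_\phi^{(n-1)}\equiv p\,\phi_1\cdots\phi_{n-2}\,(\phi_{n-1}U_{n-1}+\phi_nU_n).$$
The pairing of this vector with itself is $2$, so $F_\phi$ is admissible.

**The determinant.** Put $a=\sigma_{n-1}$ and $b=\sigma_n$, so that $ab=\tau_{n-1}$ and $a^2+b^2=\tau_n$. Lemma 1 gives all the equations but the last two.

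The induction in Lemma 2 gives $\gamma_{ij}=0$ for $i+j<2n-2$, and $\gamma_{n,n-2}=-\gamma_{n-1,n-1}=-2$. Also $\gamma_{n,n-1}=\frac12\gamma_{n-1,n-1}'=0$. So the determinant in (3) vanishes with $m=n$, where now $E$ is zero except for its lower right $2\times2$ block, which is
$$2\omega,\qquad \omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Take the Schur complement of $T_{n-1}\oplus T_{n-2}^T$. By Lemma 1 its diagonal blocks are $P$ and $Q^T$, where $P=[\tau_n]/\tau_{n-1}$ and $Q=[\tau_{n-1}]/\tau_{n-2}$. Conjugating by $I\oplus\omega$ and using $\omega Q^T\omega^T=\operatorname{adj}Q$, we get
$$0=\det\begin{pmatrix}P&2\omega\\2\omega^T&Q^T\end{pmatrix}=\det(P\operatorname{adj}Q-4I)=\det P\det Q-4\operatorname{tr}(P\operatorname{adj}Q)+16.$$
With $\beta=\operatorname{tr}([\tau_n]\operatorname{adj}[\tau_{n-1}])$, this reads $4\beta=\tau_n\tau_{n+1}+16\tau_{n-1}\tau_{n-2}$. Therefore
$$\Delta(\tau_n\pm2\tau_{n-1})=\tau_{n-1}\tau_{n+1}\pm2\beta+4\tau_{n-2}\tau_n=(\tau_n\pm2\tau_{n-1})\big(4\tau_{n-2}\pm\tfrac12\tau_{n+1}\big). \tag{8}$$

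**The last two equations.** Put $\lambda=\Delta(a)-\tau_{n-2}$ and $\mu=\Delta(b)-\tau_{n-2}$. We must show $\lambda=\mu=0$. The identity $\Delta(vw)=w^2\Delta(v)+v^2\Delta(w)$ and Lemma 1 give
$$b^2\lambda+a^2\mu=\Delta(\tau_{n-1})-\tau_{n-2}\tau_n=0. \tag{9}$$
Where $a^2\ne b^2$, the same identity turns (8) into $\Delta(a\pm b)=2\tau_{n-2}\pm\frac14\tau_{n+1}$. Since $\Delta$ is quadratic, adding these two equations gives $\lambda+\mu=0$. With (9), this forces $\lambda=\mu=0$.

In the interior of the set $\{a^2=b^2\}$, we have $a=\pm b$ locally. So $\lambda=\mu$, and (9) again forces $\lambda=\mu=0$. These two open sets have dense union, and continuity finishes the proof. ∎
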